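# A short proof of the coarse Baum–Connes conjecture for CE-by-CE extensions of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Wang and Yu proved the coarse Baum–Connes conjecture for a coarse disjoint union of finite group extensions whose kernels and quotients coarsely embed into Hilbert space. We give a short proof of their theorem. The two embeddings are combined into one slowly varying family of Bott projections, and twisting by this family kills the obstruction to the conjecture. The proof uses only standard facts from $K$-theory and $K$-homology. In particular, it does not use Yu's theorem on coarsely embeddable spaces.

## 1. Introduction

For a discrete metric space $X$ with bounded geometry, the coarse Baum–Connes conjecture predicts that the assembly map
$$\mu:\lim_{d\to\infty}K_*(P_d(X))\to K_*(C^*(X))$$
is bijective. Here $P_d(X)$ is the Rips complex and $C^*(X)$ is the Roe algebra. Yu [Y2] proved this when $X$ *coarsely embeds into Hilbert space*, meaning that some Hilbert space valued map $f$ satisfies
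$$\rho_-(d(x,y))\le |f(x)-f(y)|\le\rho_+(d(x,y))\qquad(x,y\in X)\tag{1.1}$$
for non-decreasing functions $\rho_\pm\ge0$ with $\rho_-(t)\to\infty$.

The purpose of this paper is to give a simple proof of the following result.

**Theorem 1.1** (Deng–Wang–Yu [DWY]). *Let $(1\to N_m\to G_m\to Q_m\to1)_{m\in\mathbb N}$ be extensions of finite groups, where the $G_m$ have generating sets of uniformly bounded size. Give $G_m$ the word metric, $N_m$ the induced metric and $Q_m$ the quotient metric. If the coarse disjoint unions of $(N_m)$ and of $(Q_m)$ coarsely embed into Hilbert space, then the coarse disjoint union $X$ of $(G_m)$ satisfies the coarse Baum–Connes conjecture.*

Such a sequence is called *CE-by-CE*. The space $X$ itself need not embed into Hilbert space. It is observed in [DWY, Section 2] that the non-embeddable examples of [AT] and [DK] are CE-by-CE, which gives the main application.

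**Corollary 1.2** ([DWY]). *The relative expanders of Arzhantseva and Tessera and the box spaces of Delabie and Khukhro satisfy the coarse Baum–Connes conjecture.*

The proof in [DWY] runs the Bott–Dirac method of [WY, Chapter 12] twice, first for the quotients and then, with coefficients, for the kernels. Each round has its own twisted Roe algebras, localization algebras and Mayer–Vietoris argument. Deng and Guo [DeG] later obtained a more general result by extending Yu's theorem to twisted coefficients and proving a permanence theorem for coarse fibrations.

Our strategy rests on two observations.

The first is that one round is enough. We centre a Bott projection at a point determined by both embeddings. The embeddings of the cosets are glued with weights that depend on the variable of the Bott projection, rather than on the point of $G_m$. These weights therefore need not vary slowly, and property A of the quotients is not required.

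The second is that nothing has to be uniform in that variable. Twisting moves an obstruction class into a plain product of $C^*$-algebras, each with zero $K$-theory because simplices are contractible. The class is then recovered from an arbitrary representative of the fundamental $K$-homology class of a sphere. Thus no localization algebras, unbounded operators or estimates for Dirac operators appear.

Several ingredients come from earlier work. The overall scheme is Kasparov's Dirac–dual Dirac method, in the coarse form of [Y2] and with one Euclidean space for each finite piece as in [WY]. Slowly varying Bott elements were used for injectivity results in [CGM, KY, CWY], and a nonlinear Bott element appears in [WXYZ]. The gluing formula is modelled on the treatment by Dadarlat and Guentner [DaG] of extensions with exact quotient. Lemma 3.3 is the familiar stacking argument, versions of which occur in [Y1, WY, DWY].

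Section 2 records the geometric input. Section 3 restates the conjecture as a vanishing statement. Section 4 constructs the twisted Bott projections and the index map, Section 5 shows that the twisted algebras have zero $K$-theory, and Section 6 finishes the proof.

## 2. The CE-by-CE structure

We keep the hypotheses of Theorem 1.1 throughout, and take word metrics to be left invariant. The metric on $X=\bigsqcup_mG_m$ satisfies $d(G_m,G_{m'})\to\infty$ as $m+m'\to\infty$ with $m\ne m'$. Let $n(R)$ be a common bound for the cardinalities of the closed $R$-balls in all $G_m$ and $Q_m$. The image of $x\in G_m$ in $Q_m$ is written $\bar x$.

Since the groups are finite, there are maps
$$\varphi_m:Q_m\to V_m,\qquad\psi_m:N_m\to U_m$$
into Euclidean spaces of positive even dimension which satisfy (1.1), with $\rho_\pm$ independent of $m$. We set $\rho_-(t)=0$ for $t<0$.

Fix $m$. For each $q\in Q_m$ choose $g_q\in G_m$ with $\bar g_q=q$. For $x\in G_m$, let $x_q$ be a nearest point to $x$ in the coset $g_qN_m$, so that $d(x,x_q)=d(\bar x,q)$. Define
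$$\psi^q:G_m\to U_m,\qquad\psi^q(x)=\psi_m(g_q^{-1}x_q).$$
If $\bar x,\bar y\in B(q,L)$, then $d(x_q,y_q)$ differs from $d(x,y)$ by at most $2L$. Hence
$$\rho_-(d(x,y)-2L)\le|\psi^q(x)-\psi^q(y)|\le\rho_+(d(x,y)+2L)\qquad\text{for }\bar x,\bar y\in B(q,L).\tag{2.1}$$

## 3. The coarse Baum–Connes conjecture

Let $H$ be a separable infinite-dimensional Hilbert space and $\mathcal K$ its algebra of compact operators. Tensor products of $C^*$-algebras are minimal. Besides exactness and continuity of $K$-theory, we use the following standard facts.

- **(K1)** Conjugation by an isometry in the multiplier algebra induces the identity on $K$-theory. A sum of two $*$-homomorphisms with orthogonal ranges induces the sum of the induced maps [WY, Section 2.7].
- **(K2)** For stable $C^*$-algebras $J_m$, one has $K_*(\prod_mJ_m)\cong\prod_mK_*(J_m)$ [WY, Section 2.7].
- **(K3)** If $K_*(D)=0$, then $K_*(C_0(\Omega,D))=0$ for every second countable locally compact Hausdorff space $\Omega$. This is a case of the Künneth theorem [B, Section 23.1].

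### 3.1. Pseudolocal operators and the assembly map

Let $P$ be a proper metric space with an ample module. The algebra $D^*(P)$ is the norm closure of the finite propagation operators that commute with $C_0(P)$ modulo compact operators. We recall two facts from [HR, Chapters 5, 6 and 12].

- **(K4)** There is a natural isomorphism $K_*(P)\cong K_{*+1}(D^*(P)/C^*(P))$, under which the assembly map is the boundary map to $K_*(C^*(P))$.
- **(K5)** For compact $P$, the groups $K_{*+1}(D^*(P))$ are the reduced $K$-homology groups of $P$. In particular, they vanish when $P$ is a simplex.

We represent all the Rips complexes on one Hilbert space. Let $Z$ be the set of finitely supported probability measures on $X$ with rational weights. Then $\ell^2(Z\cap P_d(X))\otimes H$ is an ample $P_d(X)$-module contained in $\ell^2(Z)\otimes H$. For $x\in X$, let $\beta_x$ be multiplication by the barycentric coordinate $\xi\mapsto\xi(x)$.

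**Definition 3.1.** A bounded operator $T=(T_{\xi,\eta})_{\xi,\eta\in Z}$ on $\ell^2(Z)\otimes H$ is *pseudolocal* if $[T,\beta_x]$ is compact for every $x\in X$. Its *width* is
$$\sup\{\operatorname{diam}(\operatorname{supp}\xi\cup\operatorname{supp}\eta):T_{\xi,\eta}\ne0\}.$$
For $Y\subseteq X$, let $D_Y$ be the norm closure of the pseudolocal operators of finite width such that $T_{\xi,\eta}=0$ unless $\xi$ and $\eta$ are both supported in $Y$.

Width is subadditive under products, so $D_Y$ is a $C^*$-algebra. We have $D_\emptyset=0$. For $Y$ finite and nonempty, $D_Y$ is $D^*$ of the simplex spanned by $Y$. Thus (K5) gives
$$K_*(D_Y)=0\qquad\text{for every finite }Y\subseteq X.\tag{3.1}$$

The barycentric coordinates generate $C_0(P_d(X))$. Moreover, an operator has finite width exactly when it is a finite propagation operator on the module of some $P_d(X)$. So $D_X$ is the closure of the increasing union of the algebras $D^*(P_d(X))$. Passing to the limit in the exact sequences given by (K4), we obtain
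$$K_*(D_X)=0\quad\Longrightarrow\quad\mu\text{ is an isomorphism}.\tag{3.2}$$

### 3.2. The conjecture for a sequence of finite spaces

Write $D_m=D_{G_m}$, and let $B=(B_m)$ be a sequence of $C^*$-algebras. Elements of $D_m\otimes B_m$ are again matrices indexed by $Z$, so they have a width. Let $D(B)$ be the closure in $\prod_m(D_m\otimes B_m)$ of the sequences of uniformly bounded width, and put
$$A(B)=C(\mathbb T,D(B)),\qquad A=A(\mathbb C).$$
A single algebra, such as $\mathbb C$ or $\mathcal K$, stands for the constant sequence. The circle $\mathbb T$ serves only to treat $K_0$ and $K_1$ together, and we suppress its variable.

An element of $A(B)$ has width at most $R$ if all components of all its values do. Elements of finite width are dense. Any sequence of $*$-homomorphisms $B_m\to B'_m$ induces a $*$-homomorphism $A(B)\to A(B')$, because it does not increase width.

**Lemma 3.2.** *If $K_1(A)=0$, then $X$ satisfies the coarse Baum–Connes conjecture.*

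*Proof.* We have $K_1(A)\cong K_1(D(\mathbb C))\oplus K_0(D(\mathbb C))$, so $K_*(D(\mathbb C))=0$. Regard $D(\mathbb C)$ as an algebra of block diagonal operators in $D_X$. Let $I$ be the closure of the union of the $D_Y$ with $Y$ finite. This is an ideal of $D_X$.

For each $R$, all but finitely many $G_m$ are at distance more than $R$ from the rest of $X$. Hence $D_X=I+D(\mathbb C)$, and
$$D_X/I\cong D(\mathbb C)/(I\cap D(\mathbb C))=D(\mathbb C)\Big/\bigoplus_mD_m.$$
By (3.1) and continuity, $I$ and $\bigoplus_mD_m$ have zero $K$-theory. Therefore $K_*(D_X)=0$, and (3.2) applies. ∎

Any sequence of isometries of $H$ defines an isometric multiplier of $A(B)$, acting on the second factor of $\ell^2(Z)\otimes H$. Fix isometries $s_1,s_2,\dots$ of $H$ with $H=\bigoplus_is_iH$. Applying (K1) to the maps $(a_{ij})\mapsto\sum s_ia_{ij}s_j^*$ shows that every class in $K_1(A)$ is represented by a unitary in $1+A$.

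The next lemma allows homotopies that are not equicontinuous in $m$. Write $B[0,1]$ for the sequence $(C([0,1],B_m))$.

**Lemma 3.3.** *If $z\in1+A(B[0,1])$ is invertible, then $[z(0)]=[z(1)]$ in $K_1(A(B))$.*

*Proof.* For each $m$, choose $k_m$ so that $\|z_m(t)-z_m(t')\|\le(2\|z^{-1}\|)^{-1}$ whenever $|t-t'|\le1/k_m$. Define $*$-homomorphisms $\sigma_0,\sigma_1,\sigma:A(B[0,1])\to A(B)$ by
$$\sigma_0(T)_m=\sum_{i=1}^{k_m}s_iT_m\big(\tfrac{i-1}{k_m}\big)s_i^*,\qquad
\sigma_1(T)_m=\sum_{i=1}^{k_m}s_iT_m\big(\tfrac{i}{k_m}\big)s_i^*,\qquad
\sigma(T)_m=\sum_{i=1}^{k_m-1}s_iT_m\big(\tfrac{i}{k_m}\big)s_i^*,$$
and extend them to the unitizations. Then $\|\sigma_0(z)-\sigma_1(z)\|<\|\sigma_0(z)^{-1}\|^{-1}$, so $[\sigma_0(z)]=[\sigma_1(z)]$.

Now apply (K1) with the isometries $s_1$, $\sum_is_{i+1}s_i^*$ and $(s_{k_m})_m$. It gives
$$[\sigma_0(z)]=[z(0)]+[\sigma(z)],\qquad[\sigma_1(z)]=[\sigma(z)]+[z(1)].$$
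Cancelling $[\sigma(z)]$ proves the lemma. ∎

## 4. Twisted Bott projections and the index map

### 4.1. Preliminaries

Let $W$ be a Euclidean space of dimension $2k>0$, and let $\Sigma=W\cup\{\infty\}$. Choose a Clifford representation, that is, a linear map $\gamma$ from $\mathbb R\oplus W$ to the self-adjoint $2^k\times2^k$ matrices with $\gamma(v)^2=|v|^2$. Define a map $\kappa$ from $\Sigma$ to the unit sphere of $\mathbb R\oplus W$ by
$$\kappa(w)=\Big(\cos\pi|w|,\ \frac{\sin\pi|w|}{|w|}\,w\Big)\quad\text{for }|w|\le1,\qquad\kappa(w)=(-1,0)\quad\text{otherwise}.$$
It has degree $\pm1$ and is $\pi$-Lipschitz on $W$. The *Bott projection* is $b(w)=\frac12(1+\gamma(\kappa(w)))$. With $e=b(\infty)$, we have in every dimension
$$\|b(w)-b(w')\|\le2|w-w'|,\qquad b(w)=e\ \text{ for }|w|\ge1.\tag{4.1}$$
We embed the matrices in $\mathcal K$ as a corner and regard $b$ and $e$ as projections in $C(\Sigma,\mathcal K)$.

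For projections $P,P'$ on $H$ with compact difference, let $\operatorname{ind}(P,P')$ be the Fredholm index of $P'P:PH\to P'H$. We use Bott periodicity in the following form.

- **(K6)** There are $*$-homomorphisms $\tau^\pm:C(\Sigma,\mathcal K)\to\mathcal B(H)$ such that $\tau^+-\tau^-$ takes values in $\mathcal K$, and
$$\operatorname{ind}(\tau^+(b),\tau^-(b))=1,\qquad\operatorname{ind}(\tau^+(e),\tau^-(e))=0.$$

Indeed, $K^0(\Sigma)$ is freely generated by the trivial line bundle and $[b]-[e]$ (see [ABS]). The fundamental $K$-homology class of the sphere, with a suitable sign, pairs with these generators to give $0$ and $1$. Statement (K6) describes this class in Cuntz's picture of $KK(C(\Sigma,\mathcal K),\mathbb C)$; see [B, Section 17.6].

### 4.2. Twisted Bott projections

From now on we set
$$W_m=V_m\oplus\bigoplus_{q\in Q_m}U_m,\qquad\Sigma_m=W_m\cup\{\infty\},\qquad B_m=C(\Sigma_m,\mathcal K),$$
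and $b_m,e_m\in B_m$ are the projections just defined. The following proposition is the only place where the coarse embeddings are used.

**Proposition 4.1.** *For every $\varepsilon>0$ there is $S>0$ with the following property. For every $m$ there are norm continuous paths of projections $(p_x^t)_{t\in[0,1]}$ in $B_m$, indexed by $x\in G_m$, such that*

1. *$p^0_x=b_m$ for all $x$;*
2. *$\|p^t_x-p^t_y\|\le\varepsilon\,d(x,y)$ for all $x,y,t$;*
3. *for each $w\in\Sigma_m$, the set $\{x\in G_m:p^1_x(w)\ne e_m\}$ has diameter at most $S$.*

*Proof.* We may assume $\varepsilon\le1$. Choose positive constants $c,L,\delta,S$, in this order, so that
$$c\rho_+(1)\le\varepsilon/4,\qquad c\rho_-(t)>4\ \text{ for }t>L,$$
$$2\delta\sqrt{n(L)}\,\rho_+(2L+1)\le\varepsilon/4,\qquad\delta\rho_-(t-2L)>2\ \text{ for }t>S.$$
These do not depend on $m$, which we now fix and omit.

Put $f=c\varphi$. Then $|f(q)-f(q')|\le4$ implies $d(q,q')\le L$. For $v\in V$ and $x\in G$, define
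$$\theta_q(v)=\max\{0,\,2-|v-f(q)|\},\qquad g(x,v)=\delta\,\big(\theta_q(v)\,\psi^q(x)\big)_{q\in Q}\in\bigoplus_{q\in Q}U.$$
For each $v$, at most $n(L)$ of the weights $\theta_q(v)$ are nonzero. For $w=(v,v')\in V\oplus\bigoplus_qU$, put
$$p^t_x(v,v')=b\big(v-t_1f(\bar x),\ v'-t_2\,g(x,v)\big),$$
where $t_1=\min\{2t,1\}$ and $t_2=\max\{2t-1,0\}$. The maps $f$ and $g$ are bounded, and $g$ is continuous in $v$. So $p^t_x(w)$ is jointly continuous in $(t,w)$ and equals $e$ outside a ball independent of $t$. It therefore defines a norm continuous path of projections in $C(\Sigma,\mathcal K)$, and (1) holds.

It suffices to prove (2) when $d(x,y)=1$. In that case $|f(\bar x)-f(\bar y)|\le\varepsilon/4$, which settles $t\le1/2$ by (4.1). Let $t\ge1/2$, so that $t_1=1$. If $f(\bar x)$ and $f(\bar y)$ are both at distance at least $1$ from $v$, then $p^t_x(w)=p^t_y(w)=e$. Otherwise both are within distance $2$ of $v$. Then $\bar x,\bar y\in B(q,L)$ for every $q$ with $\theta_q(v)\ne0$, and (2.1) gives
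$$|g(x,v)-g(y,v)|\le2\delta\sqrt{n(L)}\,\rho_+(2L+1)\le\varepsilon/4.$$
By (4.1), $\|p^t_x(w)-p^t_y(w)\|\le2(\varepsilon/4+\varepsilon/4)=\varepsilon$.

For (3), suppose that $p^1_x(w)\ne e$ and $p^1_y(w)\ne e$. Then $w=(v,v')$ is a finite point. By (4.1), both $f(\bar x)$ and $f(\bar y)$ are within distance $1$ of $v$, and both $g(x,v)$ and $g(y,v)$ are within distance $1$ of $v'$. Take $q=\bar x$. Then $\theta_q(v)\ge1$ and $\bar y\in B(q,L)$. Looking at the $q$-th coordinate and using (2.1), we find
$$\delta\rho_-(d(x,y)-2L)\le|g(x,v)-g(y,v)|\le2.$$
Hence $d(x,y)\le S$. ∎

We next twist unitaries by such projections. Choose a point in the support of each $\xi\in Z$, and let $Z_x$ be the set of those $\xi$ for which the chosen point is $x$. For $x\in G_m$, let $\chi_x\in D_m$ be multiplication by the indicator function of $\{\xi\in Z_x:\operatorname{supp}\xi\subseteq G_m\}$. These projections are orthogonal and sum to the unit of $D_m$. If $T\in D_m$ has width at most $R$, then
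$$\chi_xT\chi_y=0\ \text{ for }d(x,y)>R,\qquad T\chi_x\in D_{B(x,R)},\qquad T\chi_xT^*\in D_{B(x,R)},\tag{4.2}$$
where balls are taken in $G_m$.

Let $C=(C_m)$ be any sequence of $C^*$-algebras. A *family of projections* $p$ in $C$ consists of a projection $p_x\in C_m$ for each $m$ and each $x\in G_m$. It is *$\varepsilon$-Lipschitz* if $\|p_x-p_y\|\le\varepsilon\,d(x,y)$ whenever $x,y$ lie in the same $G_m$. The sequence
$$\hat p=\Big(\sum_{x\in G_m}\chi_x\otimes p_x\Big)_m$$
is a projection which is diagonal with respect to $Z$, so it is a multiplier of $A(C)$. For a unitary $u=1+a\in1+A$, define
$$u_p=1+(a\otimes1)\hat p\ \in\ 1+A(C).$$
If $p_x$ depends only on $m$, then $u_p$ is the unitary $1+a\otimes p$. This applies to $b=(b_m)$ and $e=(e_m)$.

**Lemma 4.2.** *For each unitary $u\in1+A$ there is $\varepsilon>0$ such that $u_p$ is invertible for every $C$ and every $\varepsilon$-Lipschitz family $p$ in $C$.*

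*Proof.* We write $a$ for $a\otimes1$. Choose $T\in A$ of finite width $R$ with $\|a-T\|<1/8$. The $(x,y)$ block of $[\hat p,T]$ is $\chi_xT\chi_y\otimes(p_x-p_y)$. By (4.2), each row and each column has at most $n(R)$ nonzero blocks, each of norm at most $\varepsilon R\|T\|$. The Schur test gives
$$\|[\hat p,T]\|\le\varepsilon\,n(R)R\|T\|.$$
So $\|[\hat p,a]\|<1/2$ for some $\varepsilon$ depending only on $u$.

Since $a+a^*+aa^*=0$, we have
$$(1+a\hat p)(1+a^*\hat p)=1+a[\hat p,a^*]\hat p.$$
The same identity holds with $a$ and $a^*$ exchanged. As $\|a\|\le2$, both products are invertible, and hence so is $u_p$. ∎

### 4.3. The index map

**Proposition 4.3.** *Let $u\in1+A$ be unitary. If $[u_b]=[u_e]$ in $K_1(A(B))$, then $[u]=0$ in $K_1(A)$.*

*Proof.* Choose $\tau_m^\pm$ as in (K6) for each $m$. They induce $*$-homomorphisms $\tau^\pm:A(B)\to A(\mathcal B(H))$ which agree modulo the ideal $A(\mathcal K)$. So there is a well-defined map
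$$\operatorname{Ind}:K_1(A(B))\to K_1(A(\mathcal K)),\qquad[z]\mapsto[\tau^+(z)\tau^-(z)^{-1}].$$

We claim that if $P=(P_m)$ and $P'=(P'_m)$ are sequences of projections on $H$, with $P_m-P'_m$ compact and $\operatorname{ind}(P_m,P_m')=0$, then
$$[u_Pu_{P'}^{-1}]=0\quad\text{in }K_1(A(\mathcal K)).\tag{4.3}$$
This follows from a classical argument [BDF]. The operator $P'_mP_m+(1-P_m')(1-P_m)$ lies in $1+\mathcal K$, so it has index zero. It is the direct sum of maps $P_mH\to P_m'H$ and $(1-P_m)H\to(1-P'_m)H$. The first has index zero, hence so does the second. After finite rank perturbations, both are invertible. Polar decomposition then gives a unitary in $1+\mathcal K$ conjugating $P_m$ to $P'_m$. Write it as $\exp(ih_m)$, with $h_m$ compact, self-adjoint and of norm at most $\pi$. The path
$$P(t)=\big(\exp(ith_m)P_m\exp(-ith_m)\big)_m$$
is continuous uniformly in $m$. Thus $u_Pu_{P(t)}^{-1}$ joins $1$ to $u_Pu_{P'}^{-1}$ through unitaries in $1+A(\mathcal K)$, proving (4.3).

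By (4.3), $\operatorname{Ind}[u_e]=0$. Now let $P=\tau^+(b)$ and $P'=\tau^-(b)$. Since $\operatorname{ind}(P_m,P'_m)=1$, there is a rank one projection $r_m\le P_m$, and $\operatorname{ind}(P_m-r_m,P'_m)=0$. As $u_P=u_ru_{P-r}$, formula (4.3) gives $\operatorname{Ind}[u_b]=[u_r]$. The hypothesis therefore implies that $[u_r]=0$ in $K_1(A(\mathcal K))$.

Finally, identify $H\otimes H$ with $H$ by a unitary. This maps $D_m\otimes\mathcal K$ into $D_m$, because $[T,\beta_x]\otimes k$ is compact for $T\in D_m$ and $k\in\mathcal K$. It preserves width, so it defines a $*$-homomorphism $A(\mathcal K)\to A$. The image of $u_r$ is $1+\iota(u-1)\iota^*$, where $\iota_m:H\to H\otimes H\cong H$ is the isometry given by tensoring with a unit vector in $r_mH$. By (K1), $[u]=0$. ∎

## 5. The $K$-theory of the twisted algebras

This section proves the following statement.

**Proposition 5.1.** *Let $u\in1+A$ be unitary, and let $p$ be a family of projections in $B$ such that $u_p$ is invertible. Suppose that the sets*
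$$\{x\in G_m:p_x(w)\ne e_m\}\qquad(m\in\mathbb N,\ w\in\Sigma_m)$$
*all have diameter at most $S$. Then $[u_p]=[u_e]$ in $K_1(A(B))$.*

The proof reduces to a lemma about a single $m$, which involves no estimates.

**Lemma 5.2.** *Let $(\Omega_y)_{y\in G_m}$ be open subsets of $\Sigma_m$, and put $Y(w)=\{y:w\in\Omega_y\}$. Then the twisted algebra*
$$J=\{T\in C(\Sigma_m,D_m):T(w)\in D_{Y(w)}\text{ for all }w\}$$
*has zero $K$-theory.*

We first deduce the proposition from the lemma.

*Proof of Proposition 5.1.* For $R\in\mathbb N$, let $J_{R,m}$ be the algebra of Lemma 5.2 for the open sets
$$\Omega_y=\{w\in\Sigma_m:p_x(w)\ne e_m\text{ for some }x\in B(y,R)\}.$$
The corresponding sets $Y(w)$ have diameter at most $S+2R$. So *every* element of $J_{R,m}\otimes\mathcal K\subseteq D_m\otimes B_m$ has width at most $S+2R$. Consequently the full product
$$\mathcal J_R=\prod_m(J_{R,m}\otimes\mathcal K)$$
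is a subalgebra of $D(B)$. It has zero $K$-theory by Lemma 5.2 and (K2). The algebras $\mathcal J_R$ increase with $R$. If $\mathcal J$ is the closure of their union, then $K_*(\mathcal J)=0$, and so $K_1(C(\mathbb T,\mathcal J))=0$.

Write $u=1+a$. Then
$$u_pu_e^{-1}-1=(u_p-u_e)u_e^*=(a\otimes1)(\hat p-\hat e)(1+a^*\otimes e).$$
Replace $a$ on the right by an element $T\in A$ of width at most $R$. The $m$-th component of the resulting element, evaluated at $w\in\Sigma_m$, is
$$\sum_{x\in G_m}\Big(T_m\chi_x\otimes(p_x(w)-e_m)+T_m\chi_xT_m^*\otimes(p_x(w)-e_m)e_m\Big).$$
Only those $x$ with $p_x(w)\ne e_m$ contribute, and for them $B(x,R)\subseteq Y(w)$. By (4.2), the sum lies in $D_{Y(w)}\otimes\mathcal K$. So the element belongs to $C(\mathbb T,\mathcal J_R)$.

Letting $T\to a$, we get $u_pu_e^{-1}\in1+C(\mathbb T,\mathcal J)$. By spectral permanence it is invertible there, so its class comes from $K_1(C(\mathbb T,\mathcal J))=0$. ∎

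*Proof of Lemma 5.2.* The sets $O_j=\{w:|Y(w)|\ge j\}$ are open. Let $J^{(j)}$ be the ideal of elements of $J$ that vanish outside $O_j$. Then $J^{(1)}=J$, and $J^{(j)}=0$ for $j>|G_m|$.

For $j\geq1$, the space $O_j\setminus O_{j+1}$ is the disjoint union of the relatively open sets $F_Y=\{w:Y(w)=Y\}$ with $|Y|=j$. Restriction therefore gives a $*$-homomorphism
$$J^{(j)}\to\bigoplus_{|Y|=j}C_0(F_Y,D_Y)$$
with kernel $J^{(j+1)}$.

This map is onto. Indeed, $F_Y$ is closed in the open set $\Omega_Y=\bigcap_{y\in Y}\Omega_y$, which meets no other $F_{Y'}$ with $|Y'|=j$. So any element of $C_0(F_Y,D_Y)$ lifts to $C_0(\Omega_Y,D_Y)\subseteq J^{(j)}$.

By (3.1) and (K3), every quotient $J^{(j)}/J^{(j+1)}$ has zero $K$-theory. Downward induction on $j$ gives $K_*(J)=0$. ∎

## 6. Proof of the main theorem

*Proof of Theorem 1.1.* By Lemma 3.2 and the remark after it, it suffices to show that $[u]=0$ in $K_1(A)$ for every unitary $u\in1+A$.

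Take $\varepsilon$ from Lemma 4.2, and let $(p_x^t)$ be given by Proposition 4.1. By property (2), these paths form an $\varepsilon$-Lipschitz family $p$ of projections in $B[0,1]$. Hence $u_p$ is invertible. In $K_1(A(B))$ we then have
$$[u_b]=[u_{p^0}]=[u_{p^1}]=[u_e].$$
The first equality is property (1), the second is Lemma 3.3, and the third follows from property (3) and Proposition 5.1. Proposition 4.3 now gives $[u]=0$. ∎
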